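\documentclass[10pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{General Spherically Symmetric Spacetimes in Harada's Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Harada's theory of gravity, also known as conformal Killing gravity, has
third-order field equations which are satisfied by every solution of Einstein's
equations. Barnes found its static spherically symmetric vacuum solutions and asked
whether staticity is automatic. Cl\'ement and Nouicer showed that it is not by
exhibiting vacuum FLRW universes, but left the general time-dependent problem open.
In this paper all spherically symmetric vacuum and electrovac solutions are derived,
in every dimension $D\geq4$ and with no assumption about their time dependence.

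Each solution either has an additional hypersurface-orthogonal Killing vector or
belongs to one explicit three-parameter family of conformally flat vacuum metrics.
Birkhoff's theorem therefore holds whenever the charge is non-zero or the Weyl
tensor is non-zero at a single point. The three-parameter family is in general
inhomogeneous. It contains geodesically complete, time-periodic universes whose
only Killing vectors are the rotations.

The Killing tensor of the theory also links the exterior of a star to its interior.
If the exterior is one of Barnes's solutions with $g_{tt}g_{rr}$ non-constant, then
staticity propagates inwards through arbitrary smooth spherically symmetric matter.
Such a field cannot surround a pulsating star.
\end{abstract}

\section{Introduction}
\noindent Harada \cite{harada} replaced Einstein's field equations by equations of
third order, chosen so that the cosmological constant is a constant of integration
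and the conservation of energy-momentum is a consequence. In $D$ dimensions
\cite{cn2} they read
\begin{equation}
 K_{(AB;C)}=0,\qquad K_{AB}=\tilde G_{AB}-\tilde T_{AB},\qquad
 \tilde X_{AB}=X_{AB}-\frac{X^C{}_C}{D+2}\,g_{AB},
 \label{hfe}
\end{equation}
where $G_{AB}$ is the Einstein tensor, $8\pi G=1$ and the signature is
$(-,+,\dots,+)$. Mantica and Molinari \cite{mm1} interpreted these as Einstein's
equations with a conformal Killing tensor as an extra source, and Barnes
\cite{barnes1} stressed that $K_{AB}$ is an ordinary Killing tensor. Eliminating the
trace, \eqref{hfe} says that
\begin{equation}
 G_{AB}=T_{AB}+K_{AB}+\tfrac12K^C{}_C\,g_{AB}
 \label{efe}
\end{equation}
for some Killing tensor $K_{AB}$.

The static spherically symmetric problem in four dimensions is well understood.
Harada \cite{harada} found a vacuum solution in which a term in $r^4$ is added to the
Schwarzschild--de Sitter potential. Barnes obtained the general static solution in
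curvature coordinates, first in vacuum \cite{barnes1} and then with a Maxwell field
\cite{barnes2}. It has $g_{tt}g_{rr}=-1/(c+kr^2)$, where $k$ is the constant he
calls $d$. Cl\'ement and Nouicer \cite{cn1} put these solutions in closed form,
and Mantica and Molinari \cite{mm2} rederived them from second-order equations.
Nonlinear electrodynamics was studied in \cite{jlr,mm2}.

Much less is known without staticity. Barnes \cite{barnes1} asked whether
spherically symmetric vacuum solutions must be static, noting that otherwise a
pulsating star might radiate. Cl\'ement and Nouicer \cite{cn1} found time-dependent
vacuum FLRW solutions, so Birkhoff's theorem fails in its usual form. They expected
that there would be further solutions, but did not determine them. G\"urses,
Heydarzade and \c{S}ent\"urk \cite{ghs} considered metrics of Vaidya type and found
no radiating vacuum solutions among them.

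In Riemannian geometry the vacuum equations define one of Gray's classes of
Einstein-like manifolds \cite{gray}. Its conformally flat members are related to
Sinyukov manifolds \cite{formella}, which have been used in conformal Killing
cosmology \cite{mm3}, and Ivanov and Petrova \cite{ip} classified them locally in
four dimensions. The Riemannian counterparts of the conformally flat metrics found
below belong to that literature. Here neither conformal flatness nor a
diagonalisable Ricci tensor is assumed; the main result is that conformal flatness
is \emph{forced} whenever Birkhoff's theorem fails.

Section 2 reduces \eqref{hfe} to a closed system on a two-dimensional surface.
Section 3 solves it, and the outcome is collected in Theorem 1. Section 4 uses the
Killing tensor to study the time-dependent solutions and the interiors of stars.

\section{Spherically Symmetric Field Equations}
\noindent Let $D=n+2\geq4$. Away from a centre, a spherically symmetric metric has
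the form
\begin{equation}
 g=h_{ab}\,\dd x^a\dd x^b+r^2\dd\Omega^2,
 \label{metric}
\end{equation}
where $h$ is a Lorentzian metric on a connected surface $N$, $r$ is a positive
function on $N$, and $\dd\Omega^2=\Omega_{ij}\dd x^i\dd x^j$ is an $n$-dimensional
Riemannian metric of constant curvature $\epsilon=1$. We allow any constant
$\epsilon$, so that plane and hyperbolic symmetry are included. All fields are
smooth.

The symbols $\nabla$, $\Box$ and $\langle\ ,\ \rangle$ refer to $h$, whose Gaussian
curvature is $\kappa$. We write $r_a=\nabla_ar$, denote trace-free parts by a
superscript $0$, and use a prime for $\dd/\dd r$. With
\[
 U=\langle\dd r,\dd r\rangle,\qquad \psi=(\epsilon-U)/r^2,
\]
the non-zero components of the Einstein tensor are
\begin{align}
 G_{ab}&=\frac nr\,(h_{ab}\Box r-\nabla_a\nabla_br)-\tfrac12n(n-1)\psi\,h_{ab},
 \label{Gab}\\
 G^i{}_j&=\Bigl(-\kappa+(n-1)\frac{\Box r}{r}-\tfrac12(n-1)(n-2)\psi\Bigr)\delta^i_j.
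 \label{Gij}
\end{align}
The metric $g/r^2$ is a product, and is conformally flat exactly when the curvatures
of its factors sum to zero. This sum is $r^2W$, where
\begin{equation}
 W=\kappa+\Box r/r+\psi.
 \label{Wdef}
\end{equation}
Thus the Weyl tensor of $g$ vanishes exactly where $W$ does.

In this section and the next the source is the conserved tensor
\begin{equation}
 T^a{}_b=-\rho\,\delta^a_b,\qquad T^i{}_j=(\sigma-\rho)\,\delta^i_j,\qquad
 \sigma=-r\rho'/n,
 \label{source}
\end{equation}
where $\rho(r)$ is a given analytic function on an open interval containing the
range of $r$. Vacuum is $\rho=0$, and a Coulomb field of charge $q$ has
$\rho=\frac12n(n-1)q^2r^{-2n}$. The monopole fields of nonlinear electrodynamics
also have the form \eqref{source}.

Call the source \emph{exceptional} if $\rho=\rho_0+\rho_1r^2+\rho_2r^{-2}$ with
constant coefficients. Such a source gives nothing beyond the vacuum equations.
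The first two terms contribute to $\tilde T_{AB}$ constant multiples of $g$ and of
\[
 J=r^4\dd\Omega^2,
\]
the Killing tensor of total angular momentum, so they drop out of \eqref{hfe}. By
\eqref{Gab} and \eqref{Gij}, the third is equivalent to replacing $\epsilon$ by
$\epsilon-2\rho_2/(n(n-1))$. We therefore assume that \emph{either $\rho\equiv0$ or
$\rho$ is not exceptional}. A Coulomb field with $q\neq0$ is not exceptional.

The tensor $K_{AB}$ shares the symmetry of the metric and the source. It can be
written uniquely in terms of a symmetric tensor $L_{ab}$ and a function $\nu$ on $N$ as
\begin{equation}
 K_{ab}=n(\tau h_{ab}-L_{ab}),\qquad K^i{}_j=n(\tau+\nu)\delta^i_j,\qquad
 \tau=L^a{}_a.
 \label{Kform}
\end{equation}
Let $L\,\dd r$ denote the one-form $L_a{}^br_b$. The $abc$ and $aij$ components of
the Killing equation are equivalent to
\begin{align}
 \nabla_cL_{ab}&=\tfrac12(h_{ca}\tau_b+h_{cb}\tau_a),\label{K1}\\
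 r\,\dd\nu&=2\nu\,\dd r+\theta,\qquad \theta:=2L\,\dd r-r\,\dd\tau,\label{K2}
\end{align}
and the others hold identically. To obtain \eqref{K1}, note that the difference of
its two sides is symmetric and trace-free in $ab$, and that the Killing equation says
that its totally symmetric part vanishes. In two dimensions such a tensor is zero,
as one sees in null coordinates. This form of the Killing equation on a surface is
classical in the theory of geodesically equivalent metrics (see, for example,
\cite{bmp}).

The $ab$ and $ij$ components of \eqref{efe} now become
\begin{align}
 \nabla_a\nabla_br&=r(L_{ab}+\phi h_{ab}),\qquad
 \phi:=\tfrac12\bigl[(n-1)\psi+(n+1)\tau+n\nu\bigr]-\rho/n,\label{E1}\\
 \kappa&=(n-1)\psi+(n-2)\phi-\tau-n\nu-\sigma.\label{E2}
\end{align}
Equations \eqref{K1}--\eqref{E2} are equivalent to Harada's equations.

The last of them is redundant where $\dd r\neq0$. Indeed, if
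\eqref{K1}--\eqref{E1} hold, the difference of the two sides of \eqref{efe} is
divergence-free and its only components are of the form $e\,\delta^i_j$. Its
divergence is $-ne\,r_a/r$, and so $e=0$.

We next derive the integrability conditions. Equations \eqref{K2} and \eqref{E1} give
\begin{align}
 \dd U&=2r(L+\phi)\,\dd r,\label{dU}\\
 r\,\dd\psi&=-2L\,\dd r-2(\psi+\phi)\,\dd r,\nonumber\\
 r\,\dd\phi&=L\,\dd r+\tfrac12r\,\dd\tau+\bigl[n\nu+\sigma-(n-1)(\psi+\phi)\bigr]\dd r.
 \nonumber
\end{align}
From \eqref{Wdef}, \eqref{E1} and \eqref{E2},
\begin{equation}
 W=\kappa+\tau+2\phi+\psi=n(\psi+\phi-\nu)-\sigma.
 \label{W}
\end{equation}
Differentiating the last expression and eliminating $\theta$ by \eqref{K2}, we obtain
\begin{equation}
 r\,\dd\bigl(W+\tfrac32n\nu\bigr)=-\bigl[(n+1)W+(r\sigma)'\bigr]\dd r.
 \label{dW}
\end{equation}
The Ricci identity
$\nabla^a\nabla_cL_{ab}-\nabla_c\nabla^aL_{ab}=2\kappa L^0_{cb}$, applied to
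\eqref{K1}, gives
\begin{equation}
 \nabla_a\tau_b=\tfrac12h_{ab}\Box\tau-2\kappa L^0_{ab}.
 \label{ddtau}
\end{equation}
Equations \eqref{K1} and \eqref{E1} also give
\begin{equation}
 \nabla_a\theta_b=\langle\dd\tau,\dd r\rangle h_{ab}+2r(L^2+\phi L)_{ab}-r\nabla_a\tau_b.
 \label{dtheta}
\end{equation}

The right-hand side of \eqref{dtheta} is symmetric, so $\theta$ is closed. Since
$\theta=r^3\dd(\nu/r^2)$ by \eqref{K2}, it follows that $\dd r\wedge\dd\nu=0$. Hence,
near any point where $\dd r\neq0$,
\begin{equation}
 \nu=\nu(r),\qquad \theta=2\zeta(r)\,\dd r,\qquad \zeta=\tfrac12r\nu'-\nu.
 \label{zeta}
\end{equation}
Now substitute \eqref{zeta} in \eqref{dtheta} and take the trace-free part. Using
\eqref{E1}, \eqref{ddtau} and the Cayley--Hamilton identity $(L^2)^0=\tau L^0$, we
find $\zeta'(r_ar_b)^0=r(\kappa+\tau+\phi-\zeta)L^0_{ab}$. By \eqref{W} this is
\begin{equation}
 n\zeta'\,(r_ar_b)^0=r\bigl[(n-1)W-\sigma-\tfrac12nr\nu'\bigr]L^0_{ab}.
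 \label{key}
\end{equation}
This identity, together with \eqref{dW}, is the source of the Birkhoff theorem
proved below.

Finally, every smooth solution is real-analytic. To see this, put
\[
 \Phi=(r,\ r_a,\ \nu,\ L_{ab},\ \tau_a,\ \Box\tau).
\]
The quantities $\psi$, $\phi$ and $\kappa$ are analytic functions of
$(r,r_a,\nu,L_{ab})$. The divergence of \eqref{ddtau} is
\[
 \tfrac12\nabla_a\Box\tau=-\kappa\tau_a-2\nabla^b(\kappa L^0_{ab}).
\]
With \eqref{K1}--\eqref{E2} and \eqref{ddtau}, this gives a closed system
$\nabla_c\Phi=F_c(\Phi)$, where $F_c$ is analytic in orthonormal frame components.
In a parallel frame along the geodesic $t\mapsto\exp_p(tv)$ it becomes the analytic
ODE $\dd\Phi/\dd t=v^cF_c(\Phi)$. Hence $\Phi$ and $\kappa$ are analytic in $(t,v)$.
The Jacobi equation, whose coefficients are then analytic, shows that the frame
components of $\dd\exp_p$ are analytic in $v$. Thus $h$, $r$, $L$ and $\nu$ are
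analytic in normal coordinates. Changes between normal charts are analytic,
because geodesics of an analytic metric depend analytically on their initial data.

\section{Vacuum and Electrovac Solutions}
\noindent By analyticity, each of $\dd r$, $U$ and $\dd r\wedge L\,\dd r$ either
vanishes identically or is non-zero on a dense open subset of $N$. If $U\equiv0$
then $\dd r\wedge L\,\dd r\equiv0$ by \eqref{dU}. Every solution therefore belongs
to exactly one of the following four classes.

\medskip
\noindent\emph{Class I: $U\not\equiv0$ and $\dd r\wedge L\,\dd r\equiv0$.}
Work near a point where $U\neq0$. By \eqref{dU} and \eqref{zeta}, both $\dd U$ and
$r\,\dd\tau=2L\,\dd r-\theta$ are multiples of $\dd r$. Hence $U$, $\tau$, $\nu$,
$\phi$ and $\Box r$ are functions of $r$. In orthogonal coordinates $(r,t)$,
\[
 \Box r=\tfrac12U'+\tfrac12U\,\partial_r\log|h_{tt}|,
\]
so $h_{tt}$ is a function of $r$ times a function of $t$. After reparametrising
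both coordinates,
\[
 h=-f(z)\,\dd t^2+\dd z^2/f(z),\qquad r=r(z),
\]
where $f$ may have either sign. Let a dot denote $\dd/\dd z$. The Hessian of $r$ is
diagonal, with eigenvalues $\frac12\dot f\dot r$ and
$\frac12\dot f\dot r+f\ddot r$. Thus $L$ is diagonal and
$L^z{}_z-L^t{}_t=f\ddot r/r$.

Equation \eqref{K1} reduces to
\[
 \dot L^t{}_t=0,\qquad \dot\tau=(L^z{}_z-L^t{}_t)\dot f/f.
\]
Solving these and then \eqref{K2}, we find
\begin{equation}
 L^t{}_t=l,\qquad L^z{}_z=l+kf,\qquad \nu=br^2-l-kf,
 \label{LI}
\end{equation}
with $l$, $k$ and $b$ constant. It follows that $\ddot r=kr$, so that
$\dot r^2=c+kr^2$ with $c$ constant. The remaining part of \eqref{E1} is
$\dot f\dot r=2r(l+\phi)$, that is
\begin{align}
 r\dot r\dot f+\bigl[(n-1)\dot r^2-kr^2\bigr]f&=S(r),\label{ode}\\
 S(r)&:=(n-1)\epsilon+(n+4)lr^2+nbr^4-2r^2\rho/n.\nonumber
\end{align}
The left-hand side of \eqref{ode} is $r^{2-n}\dot r^2$ times the $z$-derivative of
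$r^{n-1}f/\dot r$. Therefore
\begin{equation}
\begin{split}
 g&=-f\,\dd t^2+\frac{\dd r^2}{(c+kr^2)f}+r^2\dd\Omega^2,\\
 f&=\frac{\sqrt{c+kr^2}}{r^{n-1}}
 \left(\int\frac{r^{n-2}S(r)}{(c+kr^2)^{3/2}}\,\dd r-2m\right),
\end{split}
\label{static}
\end{equation}
where $m$ is constant and $c+kr^2>0$. Conversely, \eqref{LI} and \eqref{static}
satisfy \eqref{K1}--\eqref{E1}, and so give a solution.

The integral is elementary in vacuum and for a Coulomb field. For example, if $k=0$
and $c=1$, then
\[
 f=\epsilon-\frac{2m}{r^{n-1}}+\frac{q^2}{r^{2n-2}}
 +\frac{n+4}{n+1}\,lr^2+\frac{n}{n+3}\,br^4.
\]
For $n=2$ and $\epsilon=1$ the metrics \eqref{static} are those of
\cite{barnes1,barnes2,cn1}. In particular, in vacuum, applying
$(r\partial_r-2)(r\partial_r-4)$ to \eqref{ode} gives the third-order equation of
\cite{barnes1}.

\medskip
\noindent\emph{Class II: $\dd r\equiv0$.}
Equation \eqref{E1} gives $L_{ab}=\frac12\tau h_{ab}$, and contracting \eqref{K1} on
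$c$ and $a$ then shows that $\tau$ is constant. So is $\nu$ by \eqref{K2}, and hence
so is $\kappa$ by \eqref{E2}. Thus
\begin{equation}
 g=h_\kappa+r_0^2\,\dd\Omega^2,
 \label{product}
\end{equation}
where $h_\kappa$ has constant curvature. For every $\kappa$ and $r_0$ the tensors
$G_{AB}$ and $T_{AB}$ are covariantly constant, so all these metrics are solutions.

\medskip
\noindent\emph{Class III: $\dd r\not\equiv0$ and $U\equiv0$.}
Near a point where $\dd r\neq0$, choose null coordinates with $u=r$ and
$h=-2e^\omega\dd u\,\dd v$. The only non-zero component of the Hessian of $r$ is
$\nabla_u\nabla_ur=-\omega_{,u}$. Hence \eqref{E1} gives
\[
 \phi=-\tfrac12\tau,\qquad L\,\dd r=\tfrac12\tau\,\dd r,\qquad
 F:=L_{uu}=-\omega_{,u}/r.
\]
The definition of $\phi$ becomes
\begin{equation}
 (n+2)\tau+n\nu+(n-1)\epsilon/r^2=2\rho/n,
 \label{null}
\end{equation}
so $\tau$ is a function of $r$. Two components of \eqref{K1} are
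\[
 F_{,u}=-2rF^2,\qquad F_{,v}=-e^\omega\tau'.
\]
Their integrability condition is $\tau''+3rF\tau'=0$, and the $v$-derivative of this
gives $\tau'^{\,2}=0$. Thus $\tau$ is constant. Then $\omega_{,uv}=0$, so $h$ is
flat, and \eqref{K2} gives $\nu=br^2-\frac12\tau$ with $b$ constant.

Now \eqref{null} shows that $\rho$ is exceptional. By our assumption $\rho\equiv0$,
and \eqref{null} then forces $\epsilon=b=\tau=0$. Since $L$ is covariantly constant
by \eqref{K1}, a reparametrisation of $u$ and $v$ gives the plane wave
\begin{equation}
 g=-2\,\dd u\,\dd v+r(u)^2\dd\Omega^2,\qquad r_{,uu}=kr,\qquad \epsilon=0,
 \label{wave}
\end{equation}
with $k$ constant. Its Ricci tensor $-nk\,\dd u^2$ is covariantly constant, so it is
a vacuum solution. This class does not occur in spherical symmetry.

\medskip
\noindent\emph{Class IV: $\dd r\wedge L\,\dd r\not\equiv0$.}
Work near a point where $\dd r$ is not an eigenvector of $L$. The square bracket in
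\eqref{key} must vanish, since otherwise $L_{ab}$ would be a combination of $h_{ab}$
and $r_ar_b$. As $(r_ar_b)^0\neq0$, it follows that $\zeta$ is constant. By
\eqref{zeta}, for some constant $b$,
\[
 \nu=br^2-\zeta,\qquad (n-1)W=\sigma+nbr^2.
\]
Substituting these in \eqref{dW} and multiplying by $(n-1)/n$, we obtain
\begin{equation}
 r\sigma'+2\sigma+4nbr^2=0.
 \label{obstruction}
\end{equation}
Thus $\sigma$ is a combination of $r^2$ and $r^{-2}$, and $\rho$ is exceptional. By
our assumption $\rho\equiv0$, and \eqref{obstruction} then gives $b=0$. Consequently
\[
 W=0.
\]
Every solution of class IV is therefore a conformally flat vacuum solution.

To find the metric, put $M_{ab}=L_{ab}-\zeta h_{ab}$ and $s=M^a{}_a=\tau-2\zeta$.
The tensor $M$ also satisfies \eqref{K1}, with $s$ in place of $\tau$. By \eqref{W},
$\psi+\phi=\nu=-\zeta$. The definition of $\phi$ then gives $\psi=\alpha-s$, where
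\begin{equation}
 \alpha=-\frac{n+4}{n+1}\,\zeta.
 \label{alpha}
\end{equation}
Equations \eqref{zeta} and \eqref{E1} now read
\begin{equation}
 r\,\dd s=2M\,\dd r,\qquad
 \nabla_a\nabla_br=r\bigl[M_{ab}+(s-\alpha)h_{ab}\bigr].
 \label{sysIV}
\end{equation}
In particular $\dd r\wedge\dd s\neq0$, so $r$ and $s$ may be used as coordinates.

Let $w=\det(M^a{}_b)$, so that $M^2=sM-w$. By \eqref{K1} and \eqref{sysIV},
\[
 \dd w=(s-M)\,\dd s=2w\,\dd r/r.
\]
Hence $w=\gamma r^2$ with $\gamma$ constant. Next let $Z=M^{ab}r_ar_b/r^2$, so that
$\langle\dd r,\dd s\rangle=2rZ$. The same equations give
\[
 \dd(r^2Z)=2rZ\,\dd r+2rM(M+s-\alpha)\,\dd r,
\]
and so $\dd Z=(2s-\alpha)\,\dd s-\dd w$. With a further constant $\beta$ we have
\begin{equation}
 U=\epsilon+(s-\alpha)r^2,\qquad Z=s^2-\alpha s+\beta-\gamma r^2.
 \label{UZ}
\end{equation}
Finally
$\langle\dd s,\dd s\rangle=4\langle M^2\dd r,\dd r\rangle/r^2=4(sZ-\gamma U)$.
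All components of the inverse metric are now known, and inverting it gives
\begin{equation}
\begin{split}
 g&=\frac{(sZ-\gamma U)\,\dd r^2-rZ\,\dd r\,\dd s+\frac14U\,\dd s^2}{\Delta}
 +r^2\dd\Omega^2,\\
 \Delta&=U(sZ-\gamma U)-r^2Z^2.
\end{split}
\label{new}
\end{equation}
This is Lorentzian where $\Delta<0$. The constants $\alpha$, $\beta$ and $\gamma$
were constructed invariantly from $h$ and $r$, so all three are essential.

We must still check that \eqref{new} is a solution for all values of the constants.
Suppose first that $\gamma\neq0$ and $s^2>4\gamma r^2$. Define $x>y$ by $x+y=s$ and
$xy=\gamma r^2$, and put
\[
 p(X)=X^3-\alpha X^2+\beta X-\epsilon\gamma.
\]
Then
\[
 \frac U{r^2}=\frac{p(x)/x-p(y)/y}{x-y},\qquad
 Z=\frac{p(x)-p(y)}{x-y},\qquad
 sZ-\gamma U=\frac{xp(x)-yp(y)}{x-y}.
\]
Since $\dd s=\dd x+\dd y$ and $2\,\dd r/r=\dd x/x+\dd y/y$, these identities say that
\eqref{new} is
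\begin{equation}
 g=\frac{x-y}{4}\left(\frac{\dd x^2}{x\,p(x)}-\frac{\dd y^2}{y\,p(y)}\right)
 +\frac{xy}{\gamma}\,\dd\Omega^2.
 \label{diag}
\end{equation}

Define $M^a{}_b=\mathrm{diag}(x,y)$. The Christoffel symbols
$\Gamma^y_{xy}=-\Gamma^x_{xy}=1/(2(x-y))$ show that $M$ satisfies \eqref{K1} and that
$\nabla_x\nabla_yr=0$. The first equation of \eqref{sysIV} is immediate. With
\eqref{UZ} it gives $\dd U=2r(M+s-\alpha)\,\dd r$. The Hessian of $r$ is diagonal,
it maps $\dd r$ to $\frac12\dd U$, and $r_{,x}r_{,y}\neq0$. These facts determine
it, and give the second equation of \eqref{sysIV}.

Now take $\zeta$ from \eqref{alpha}, and set $L=M+\zeta h$ and $\nu=-\zeta$. Then
\eqref{K1}--\eqref{E1} hold, and so \eqref{diag} is a vacuum solution. For the
metric \eqref{new}, the field equations and the relation
$r\,\dd s=2(L-\zeta)\,\dd r$ are rational identities in
$(r,s,\alpha,\beta,\gamma)$, regular where $r\Delta\neq0$. They have been verified on
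a non-empty open set, and so hold identically. This covers $\gamma=0$ and the
regions in which the eigenvalues of $M$ are complex or coincide.

If $\gamma=0$, put $s=-\eta a^2$ and $r=a\chi$, with $\eta=\pm1$. Then \eqref{new}
becomes
\[
 g=-\frac{\dd a^2}{\eta a^4+\alpha a^2+\eta\beta}
 +a^2\left(\frac{\dd\chi^2}{\epsilon+\eta\beta\chi^2}+\chi^2\dd\Omega^2\right).
\]
Where $\dd a$ is timelike, these are the vacuum FLRW metrics found in four dimensions
in \cite{cn1}. Where it is spacelike, they are the analogous metrics with timelike
slices of constant curvature. The parameter $\gamma$ measures the departure from
these cases.

\medskip
It remains to consider the additional symmetry. By a \emph{Birkhoff vector} we mean
a Killing vector $\xi\not\equiv0$ of $h$ with $\xi(r)=0$. It is automatically a
hypersurface-orthogonal Killing vector of $g$.

In classes I--III there is a Birkhoff vector near each point of a dense open set.
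A Killing vector on a connected open subset of a connected, simply connected
analytic pseudo-Riemannian manifold extends to the whole manifold
\cite{nomizu,amores}, and the equation $\xi(r)=0$ persists by analyticity. Hence
there is a Birkhoff vector near every point, including points on horizons and
throats.

In class IV the trace of \eqref{efe} gives the scalar curvature
\begin{equation}
 R=(n+1)\bigl[(n+2)\alpha-(n+4)s\bigr].
 \label{R}
\end{equation}
A Birkhoff vector would annihilate both $r$ and $s$, so none exists. We have proved
the following.

\begin{theorem}
Let $D\geq4$, let $N$ be connected, and let the source \eqref{source} be either zero
or not exceptional. Every smooth solution of Harada's equations of the form
\eqref{metric} is analytic and belongs to exactly one of the classes I--IV. Near
each point of a dense open set it is given by \eqref{static}, \eqref{product},
\eqref{wave} or \eqref{new} respectively. Conversely, all these metrics are
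solutions, the last two only in vacuum.

Solutions of classes I--III have a Birkhoff vector near every point. Solutions of
class IV have none, and are conformally flat. In particular, Birkhoff's theorem
holds for every electrovac solution with $q\neq0$, and for every vacuum solution
whose Weyl tensor is non-zero at some point.
\end{theorem}

\section{Killing Tensors}
\noindent In class I, equations \eqref{Kform} and \eqref{LI} give
\begin{equation}
 K_{AB}=n\,(l\,g_{AB}+b\,J_{AB}-k\,\xi_A\xi_B),\qquad \xi=\partial_t,
 \label{KI}
\end{equation}
in agreement with the four-dimensional result of \cite{mm2}. This tensor is built
from the metric and Killing vectors. In class IV, with $M$ extended by zero in the
angular directions,
\begin{equation}
 K_{AB}=n\bigl[(s+\zeta)g_{AB}-M_{AB}\bigr].
 \label{KIV}
\end{equation}

By \eqref{R} and \eqref{KIV}, every Killing vector of a class IV metric preserves
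$s$ and $M$, and hence also $s^2-M^{AB}M_{AB}=2\gamma r^2$. If $\gamma\neq0$ it is
therefore tangent to the spheres. The mixed components of Killing's equation show
that it does not depend on the point of $N$, so it is a Killing vector of
$\dd\Omega^2$. Thus for $\gamma\neq0$ and $\epsilon=1$ the only Killing vectors are
the rotations. The tensor \eqref{KIV} is then irreducible, and supplies the constant
of geodesic motion which replaces the energy.

Some of these solutions are free of singularities. Take $\epsilon=1$ and
\[
 p(X)=(X-e_1)(X-e_2)(X-e_3),\qquad 0<e_1<e_2<e_3,
\]
so that $\gamma=e_1e_2e_3$. With $x=e_2+(e_3-e_2)\sin^2t$ and $y=e_1\sin^2\chi$, the
metric \eqref{diag} becomes
\begin{equation}
 g=(x-y)\left(-\frac{\dd t^2}{x(x-e_1)}+\frac{\dd\chi^2}{(e_2-y)(e_3-y)}\right)
 +\frac{x\sin^2\chi}{e_2e_3}\,\dd\Omega^2.
 \label{periodic}
\end{equation}
Let $t$ range over $\mathbb R$ and let $\chi\in[0,\pi]$ be the polar angle on
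$S^{n+1}$. The spatial part of \eqref{periodic} differs from $x/(e_2e_3)$ times the
round metric by $(\dd\cos\chi)^2$ times an analytic function of $x$ and $\cos\chi$.
Hence $g$ is an analytic vacuum solution on $\mathbb R\times S^{n+1}$, periodic
in $t$.

Choose $e$ with $e_1<e<e_2$. The Killing tensor $(s-e)g_{AB}-M_{AB}$ has eigenvalue
$y-e<0$ in the timelike direction, and eigenvalues $x-e>0$ and $x+y-e>0$ in the
spacelike directions. It is therefore positive definite and, being periodic in $t$,
is a complete Riemannian metric. Every geodesic of $g$ has constant speed with
respect to it, and so stays in a compact subset of the tangent bundle on any bounded
parameter interval. Thus \eqref{periodic} is a three-parameter family of
geodesically complete, time-periodic, inhomogeneous vacuum universes. As $e_1\to0$
it tends to the oscillating FLRW solutions of \cite{cn1}.

\medskip
We now turn to stars. Let \eqref{metric} be a smooth solution of \eqref{hfe} with an
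\emph{arbitrary} smooth spherically symmetric $T_{AB}$. Suppose that on some open
set, the exterior, the source is \eqref{source} and the metric is \eqref{static}
with $f>0$. Using the constants $l$ and $b$ of the exterior, define
\[
 P_{AB}=K_{AB}/n-l\,g_{AB}-b\,J_{AB}.
\]
This is a spherically symmetric Killing tensor on the whole spacetime. By \eqref{KI}
it equals $-k\,\xi_A\xi_B$ in the exterior.

If $k=0$, then $P$ vanishes on an open set. Consider a point in a convex
neighbourhood which meets that set. Conservation along geodesics gives
$P_{AB}u^Au^B=0$ for an open set of vectors $u$ at the point, so $P=0$ there too. By
connectedness $P\equiv0$, and \eqref{efe} becomes
\begin{equation}
 G_{AB}=T_{AB}+\tfrac12n\bigl[(n+4)l+nbr^2\bigr]g_{AB}+nb\,J_{AB}
 \label{effective}
\end{equation}
everywhere. Conversely, every metric \eqref{metric} satisfying \eqref{effective}
satisfies Harada's equations, whatever its time dependence.

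If $k\neq0$, take a segment of an orbit of $\xi$ in the exterior, parametrised by
$t$. Follow the geodesics of $N$ orthogonal to it until they leave $N$ or reach a
first focal point. In the region they sweep out, $t$ and the arc length $\ell$ are
local Gaussian coordinates:
\[
 h=\dd\ell^2-A(\ell,t)^2\dd t^2,\qquad A>0.
\]
Put $V=A^{-2}$, $Y=r^{-2}$ and $j^2=\Omega^{ij}p_ip_j$, and write
\begin{align*}
 g^{AB}p_Ap_B&=p_\ell^2-Vp_t^2+Yj^2,\\
 P^{AB}p_Ap_B&=P_0\,p_\ell^2+P_1\,p_\ell p_t+P_2\,p_t^2+P_3\,j^2.
\end{align*}
The Poisson bracket of these two functions vanishes. Its coefficients give
\begin{align*}
 P_{0,\ell}&=0, & P_{1,\ell}&=VP_{0,t},\\
 P_{2,\ell}&=VP_{1,t}-P_0V_{,\ell}-\tfrac12P_1V_{,t}, &
 P_{3,\ell}&=P_0Y_{,\ell}+\tfrac12P_1Y_{,t},\\
 P_2V_{,t}&=VP_{2,t}-\tfrac12P_1V_{,\ell}, &
 P_2Y_{,t}&=-VP_{3,t}-\tfrac12P_1Y_{,\ell}.
\end{align*}
On $\ell=0$ we have $P_0=P_1=P_3=0$ and $P_2=-k$. The first four equations, taken in
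order, show that these values hold throughout the region. The last two then give
$kV_{,t}=kY_{,t}=0$. Thus $A$ and $r$ are independent of $t$, and \eqref{KI} holds
throughout. By \eqref{efe}, $T_{AB}$ is also independent of $t$ and $T_{t\ell}=0$.
We have proved the following.

\begin{theorem}
Let \eqref{metric}, with $N$ connected, be a smooth solution of Harada's equations
for any smooth spherically symmetric source. Suppose that it has an exterior region
of the form \eqref{static} with $f>0$.

If $k=0$, then \eqref{effective} holds on the whole spacetime. If $k\neq0$, then the
metric and the source are static throughout the region swept out by the radial
geodesics orthogonal to $\xi$, followed from the exterior up to their first focal
point.
\end{theorem}

A focal point is a zero of $A$, the norm of the static Killing vector. The argument
therefore continues through the matter unless the redshift becomes infinite. No
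equation of state or energy condition has been used.

\section{Conclusions}
\noindent The spherically symmetric vacuum and electrovac solutions of Harada's
theory have been classified in all dimensions $D\geq4$. Apart from products of
spaces of constant curvature, they consist of the Birkhoff family \eqref{static} and
the conformally flat vacuum family \eqref{new}. The latter is the only way in which
Birkhoff's theorem can fail. It confirms the expectation of Cl\'ement and Nouicer
that FLRW metrics do not exhaust the time-dependent solutions, and shows that just
one further parameter is needed. Among the sources \eqref{source}, only combinations
of $1$, $r^2$ and $r^{-2}$ permit such a failure.

This also answers the question about radiation raised in \cite{barnes1}. The vacuum
solutions contain no free functions, and a connected vacuum region cannot belong to
different classes in different places. A spherical star with any tidal field in its
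vacuum exterior has a Birkhoff vector there, and so emits no monopole gravitational
waves.

The constants $b$ and $k$ of the static solutions play very different roles.
Harada's $r^4$ term, governed by $b$, acts as a fixed extra source and is compatible
with time-dependent interiors. A non-zero value of $k$ forces the interior to be
static, and so cannot describe the exterior of a smoothly pulsating star.

Several questions remain. Smoothness was assumed throughout, and extending
Theorem 2 to thin shells would require junction conditions for the third-order
equations. The maximal extensions of \eqref{new} have not been determined for
general values of the parameters. It would also be of interest to know whether the
periodic universes \eqref{periodic} are stable under non-spherical perturbations.

\begin{thebibliography}{99}
\setlength{\itemsep}{-0.4 ex}

\bibitem{harada} J.\ Harada, {\sl Gravity at cosmological distances: Explaining the
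accelerating expansion without dark energy\/}, {\it Phys.\ Rev.\ D\/} {\bf 108},
044031 (2023), arXiv:2308.02115.

\bibitem{cn2} G.\ Cl\'ement \& K.\ Nouicer, {\sl Black holes and wormholes in
sourceless three-dimensional conformal Killing gravity\/}, arXiv:2508.05218 (2025).

\bibitem{mm1} C.A.\ Mantica \& L.G.\ Molinari, {\sl Note on Harada's conformal
Killing gravity\/}, {\it Phys.\ Rev.\ D\/} {\bf 108}, 124029 (2023), arXiv:2308.06803.

\bibitem{barnes1} A.\ Barnes, {\sl Vacuum static spherically symmetric spacetimes in
Harada's theory\/}, arXiv:2309.05336 (2023).

\bibitem{barnes2} A.\ Barnes, {\sl Spherically symmetric electrovac spacetimes in
conformal Killing gravity\/}, {\it Class.\ Quantum Grav.\/} {\bf 41}, 155007 (2024);
see also arXiv:2311.09171.

\bibitem{cn1} G.\ Cl\'ement \& K.\ Nouicer, {\sl Spherical symmetric solutions of
conformal Killing gravity: black holes, wormholes, and sourceless cosmologies\/},
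{\it Class.\ Quantum Grav.\/} {\bf 41}, 165005 (2024), arXiv:2404.00328.

\bibitem{mm2} C.A.\ Mantica \& L.G.\ Molinari, {\sl Conformal Killing gravity in
static spherically-symmetric spacetimes\/}, arXiv:2406.12511 (2024).

\bibitem{jlr} J.T.S.S.\ Junior, F.S.N.\ Lobo \& M.E.\ Rodrigues, {\sl (Regular) black
holes in conformal Killing gravity coupled to nonlinear electrodynamics and scalar
fields\/}, {\it Class.\ Quantum Grav.\/} {\bf 41}, 055012 (2024), arXiv:2310.19508.

\bibitem{ghs} M.\ G\"urses, Y.\ Heydarzade \& \c{C}.\ \c{S}ent\"urk, {\sl Generalized
Vaidya spacetime in Cotton and conformal Killing theories\/}, arXiv:2508.01827 (2025).

\bibitem{gray} A.\ Gray, {\sl Einstein-like manifolds which are not Einstein\/},
{\it Geom.\ Dedicata\/} {\bf 7}, 259 (1978).

\bibitem{formella} S.\ Formella, {\sl On some class of nearly conformally symmetric
manifolds\/}, {\it Colloq.\ Math.\/} {\bf 68}, 149 (1995).

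\bibitem{mm3} C.A.\ Mantica \& L.G.\ Molinari, {\sl Conformal Killing cosmology:
Geometry, dark sector, growth of structures, and a big rip\/},
{\it Phys.\ Rev.\ D\/} {\bf 110}, 064041 (2024), arXiv:2404.11468.

\bibitem{ip} S.\ Ivanov \& I.\ Petrova, {\sl Conformally flat Einstein-like
4-manifolds and conformally flat Riemannian 4-manifolds all of whose Jacobi operators
have parallel eigenspaces along every geodesic\/}, arXiv:dg-ga/9702019 (1997).

\bibitem{bmp} A.V.\ Bolsinov, V.S.\ Matveev \& G.\ Pucacco, {\sl Normal forms for
pseudo-Riemannian 2-dimensional metrics whose geodesic flows admit integrals
quadratic in momenta\/}, {\it J.\ Geom.\ Phys.\/} {\bf 59}, 1048 (2009).

\bibitem{nomizu} K.\ Nomizu, {\sl On local and global existence of Killing vector
fields\/}, {\it Ann.\ Math.\/} {\bf 72}, 105 (1960).

\bibitem{amores} A.M.\ Amores, {\sl Vector fields of a finite type $G$-structure\/},
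{\it J.\ Differential Geom.\/} {\bf 14}, 1 (1979).

\end{thebibliography}
\end{document}
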